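\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\tp}{\tilde{\partial}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The Sharp Expansion Rate for Relativistic Fluids]{The Sharp Expansion Rate for the Stabilization of Relativistic Fluids With a Linear Equation of State}
\author{Claude}
\date{Autonomous unpublished manuscript}

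\begin{abstract}
We determine how fast a spatially flat spacetime with slices $\R^3$ and scale factor $a(t)$ has to expand in order to stabilize a homogeneous relativistic fluid at rest with $p=K\rho$, $0\le K\le1$. Stability means that small Sobolev perturbations exist for all future times and that their flow maps stay $C^1$-close to the identity. We prove that it holds if and only if $\int^\infty a^{3K-2}\,dt<\infty$. No symmetry, irrotationality or weighted decay is required of the data. The scale factor is an arbitrary unbounded nondecreasing $C^1$ function, except that for $0<K<1/3$ and $\int^\infty dt/a=\infty$ we assume that the deceleration parameter has a limit. An example shows that this assumption cannot be deleted. For $0<K\le1/3$ the perturbation also stays small in $H^N$, $N\ge3$, which strengthens a theorem of Speck. When the integral diverges and $K\le 1/3$, we construct arbitrarily small data that break down in finite time, apart from a logarithmically narrow range of expansion rates. When it diverges and $1/3<K<1$, under the same kind of assumption, they break down or develop a density contrast of fixed size.
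\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary of Main Results}

Consider a perfect fluid with energy density $\rho>0$, future-directed unit four-velocity $u$, and pressure $K\rho$, where $K=c_s^2\in[0,1]$ is constant. The spacetime is $[1,\infty)\times\R^3$ with the prescribed metric
\[
g=-dt^2+a(t)^2\sum_{j=1}^3(dx^j)^2 .
\]
If $\mathbf D$ is its Levi-Civita connection, the relativistic Euler equations read
\begin{equation}\label{E:EULER}
\mathbf D_\alpha\big\{(1+K)\rho u^\alpha u^\mu+K\rho\,(g^{-1})^{\alpha\mu}\big\}=0 .
\end{equation}
For each $\bar\rho>0$ they have the explicit solution
\begin{equation}\label{E:BACKGROUND}
\widetilde\rho=\bar\rho\,a^{-3(1+K)},\qquad \widetilde u=\partial_t .
\end{equation}
We set $L=\ln(\rho/\widetilde\rho)$ and measure a perturbation of the data at $t=1$ by
\[
\mathring\eps=\|L(1)\|_{H^N}+\sum_j\|u^j(1)\|_{H^N}.
\]

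Speck \cite{S13} proved global existence and stability for small $\mathring\eps$ when $0\le K\le1/3$ and $N\ge3$, under three different conditions on $a$. For $K=0$ he assumed $\int a^{-2}dt<\infty$. For $K=1/3$ he assumed $\int a^{-1}dt<\infty$, and showed that this is necessary. For $0<K<1/3$ he assumed the stronger condition $\int a^{-1}\mathscr B(\ln a)\,dt<\infty$, where $\mathscr B$ is increasing, $1/\mathscr B$ is integrable, and eventually $\mathscr B'\le(1-3K)\mathscr B$. We replace these by a single condition, which is necessary as well as sufficient and which applies to every speed of sound.

When $K>1/3$, the expansion amplifies the Lorentz factor, so the norms of \cite{S13} are not suitable. The following notion of stability makes sense for all $K$. Let $\Phi_t(y)$ be the position at time $t$ of the fluid particle that starts at $y$. For the solution \eqref{E:BACKGROUND}, $\Phi_t$ is the identity.

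\begin{definition}\label{D:STABLE}
The solution \eqref{E:BACKGROUND} is \emph{future-stable in $H^N$} if, for every $\eps>0$, all data with sufficiently small $\mathring\eps$ launch classical solutions on $[1,\infty)\times\R^3$ with $\sup_t\|\Phi_t-\mathrm{id}\|_{C^1}\le\eps$.
\end{definition}

By conservation of particle number, a stable fluid has nearly constant particle density per unit comoving volume for all time.

\begin{center}{\large\textbf{Assumptions on} $a(t)$}\end{center}
\begin{itemize}
\item[\textbf{A1}] $a\in C^1([1,\infty))$ is nondecreasing and unbounded, and $a(1)=1$.
\item[\textbf{A2}] For large $t$, $a$ is $C^2$ and $a_t>0$, and the deceleration parameter $\mathfrak q=-aa_{tt}/a_t^2$ has a limit $\mathfrak q_\infty\in[-\infty,\infty]$.
\end{itemize}

Precise versions of the following statements are Theorem \ref{T:STABILITY}, Theorem \ref{T:INSTABILITY} and Proposition \ref{P:COUNTEREXAMPLE}.

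\begin{quote}
\textbf{Main Results.} Let $0\le K\le1$ and assume \textbf{A1}. If $0<K<1/3$ and $\int^\infty dt/a=\infty$, assume \textbf{A2} as well. Let $N\ge3$ if $K\le1/3$, and $N\ge5$ otherwise. Then \eqref{E:BACKGROUND} is future-stable in $H^N$ if and only if
\begin{equation}\label{E:CRITERION}
\int_1^\infty a(t)^{3K-2}\,dt<\infty .
\end{equation}
If \eqref{E:CRITERION} holds and $0<K\le1/3$, then small data also obey $\|L\|_{H^N}+a\sum_j\|u^j\|_{H^N}\le C\mathring\eps$ for all time.

If \eqref{E:CRITERION} fails, then arbitrarily small smooth data break down in finite time when $K\in\{0,1/3\}$, and also when $0<K<1/3$ and $a^{3K-1}\int_1^tds/a$ is unbounded. When $1/3<K<1$ and either $\int^\infty dt/a<\infty$ or \textbf{A2} holds, arbitrarily small data break down or develop a density contrast of fixed size.

For each $0<K<1/3$, the sufficiency of \eqref{E:CRITERION} is false without \textbf{A2}.
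\end{quote}

For $a=t^\alpha$, stability holds exactly when $\alpha(2-3K)>1$. For exponential expansion it holds exactly when $K<2/3$, and for $K\ge2/3$ no rate of expansion is sufficient. If $K<2/3$ and $a=t^{1/(2-3K)}(\ln t)^\gamma$ for large $t$, then stability holds exactly when $\gamma(2-3K)>1$.

\begin{remark}[\textbf{What is not proved}]
We do not show that the failure of \eqref{E:CRITERION} always produces a singularity. In the last example, with $0<K<1/3$, we obtain breakdown for $\gamma<0$. For $0\le\gamma\le1/(2-3K)$ we obtain only instability in the sense of Definition \ref{D:STABLE}. In that range the vortical part of the flow formally follows the three-dimensional incompressible Euler equations for an infinite time. For $1/3<K<1$ we prove breakdown when $\mathfrak q_\infty>0$, and otherwise only the alternative stated above.
\end{remark}

\subsection{Connections to previous work}

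Stabilization of fluids by expansion was discovered by Brauer, Rendall and Reula \cite{BRR} in a Newtonian model. It was established for the Euler--Einstein system with a positive cosmological constant in \cite{RS,S12}. In Minkowski spacetime, small perturbations form shocks \cite{C07}.

For $0<K<1/3$, the later work on slow expansion concerns compact slices. Linear expansion was treated in \cite{FOW,FOOW1}. On $\mathbb T^3$ with $a=t^\alpha$, Fajman, Ofner, Oliynyk and Wyatt \cite{FOOW2} proved stability for $2/(3-3K)<\alpha<1$. They also proved breakdown for dust when $\alpha\le1/2$. Ofner and Oliynyk \cite{OO} constructed plane-symmetric shocks for $\alpha\le2/(3-3K)$, with data that are small in $H^2$ at the endpoint. Our threshold $1/(2-3K)$ is strictly smaller, because sound waves disperse on $\R^3$. Unlike the toroidal threshold, it tends to the dust value $1/2$ as $K\to0$. Dispersion was used by Hou, Witt and Yin \cite{HWY} for compactly supported irrotational solutions of the non-relativistic equations with time-dependent damping.

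For $K>1/3$, Rendall \cite{R04} predicted that the density develops sharp features near the zeros of the velocity. On exponentially expanding backgrounds, Oliynyk \cite{O21} and Marshall and Oliynyk \cite{MO} proved the stability of \emph{tilted} solutions, whose velocity has no zeros. Near \eqref{E:BACKGROUND}, Oliynyk \cite{O24} proved global existence for plane-symmetric data, exponential expansion and $K<1/2$. He confirmed Rendall's prediction in a smaller range, and he proposed removing the symmetry. Theorem \ref{T:STABILITY} gives global existence without symmetry for $K<2/3$ and every scale factor obeying \eqref{E:CRITERION}. It allows the density gradient to grow, in agreement with \cite{O24}.

\subsection{Outline of the analysis}

In conformal time $\tau$, the expansion enters the equations only through a linear friction term with coefficient $\lambda'/\lambda$, where $\lambda=a^{1-3K}$. Condition \eqref{E:CRITERION} becomes $\int d\tau/\lambda<\infty$. All of our energies are built from Christodoulou's current \cite{C07}, as in \cite{S13}.

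\subsubsection{The range $K>1/3$}
Here $\lambda\to0$, and the solution varies on the shrinking length $\lambda$. We use uniformly local Sobolev norms at this length. The main point is that the energy estimate is uniform in the Lorentz factor. Our unknowns, and the sign in \eqref{E:QDERIVATIVES}, have plane-symmetric precursors in \cite{O24}.

\subsubsection{The range $K<1/3$}
For strong friction we use an energy with a cross term. This device is classical for partially dissipative systems \cite{SK} and was applied to the present equations in \cite{FOOW2}.

Near the threshold, vorticity decays like $\lambda^{-1}$ and sound waves decay like $\lambda^{-1/2}$, which is only square integrable. The argument would close with the $L^2L^\infty$ Strichartz estimate, but that estimate is false \cite{MS}. We use instead the whole family of $L^pL^q$ estimates, with $q$ comparable to the logarithm of the frequency. We pay for this with a Sobolev exponent that decreases in time. The vorticity is controlled through local energy decay. Decreasing exponents go back to Bahouri and Chemin \cite{BC94}, and the subdivision of time according to frequency goes back to \cite{BC99}. The acoustic--vortical splitting is familiar from the low Mach number limit; see \cite[Chapter 10]{BCD}.

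\subsubsection{Sharpness}
Necessity follows from an exact formula for the rotation at the center of a vortex. Singularities come from plane waves cut off outside a thin domain of dependence. We borrow this idea from Lindblad's ill-posedness examples \cite{L98}; see also \cite{ACY}.

\subsection{Outline of the article}
Sections \ref{S:NOTATION}--\ref{S:CURRENTS} set up the equations and the current. Sections \ref{S:LARGE}--\ref{S:WEAK} contain the a priori estimates. Section \ref{S:STABILITY} proves stability, and Section \ref{S:SHARP} proves sharpness. The Appendix contains the harmonic analysis.

\section{Notation}\label{S:NOTATION}

We use the conformal time $\tau=1+\int_1^tds/a$, which ranges over $[1,\tau_*)$ with $\tau_*\le\infty$. A prime on a function denotes its $\tau$-derivative. We set
\[
\lambda=a^{1-3K},\qquad b=\frac{\lambda'}{\lambda}=(1-3K)a_t,\qquad I(\tau)=\int_1^\tau\frac{ds}{\lambda(s)} .
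\]
The integral in \eqref{E:CRITERION} equals $I(\tau_*)$. If $K\neq1/3$, $\tau_*=\infty$ and \textbf{A2} holds, then
\begin{equation}\label{E:MU}
\Big(\frac1{|b|}\Big)'=\frac{\mathfrak q}{|1-3K|},\qquad\text{so}\quad \mathfrak q_\infty\ge0\quad\text{and}\quad \tau|b|\to\mu:=\frac{|1-3K|}{\mathfrak q_\infty}\in[0,\infty].
\end{equation}

The operators $\nabla,\dv,\curl$ and all norms are Euclidean, $N$ is an integer, and $B_y$ is the unit ball centered at $y$. We write $\|\cdot\|_r$ for the $L^r(\R^3)$ norm and $L^rX$ for mixed norms with time outside. For $2\le q\le\infty$, the exponent $p=p(q)$ is always defined by
\[
\frac1p+\frac1q=\frac12 .
\]
For $j\in\mathbb Z$, $P_j$ is the Littlewood--Paley projection to $2^{j-1}\le|\xi|\le2^{j+1}$. In Section \ref{S:WEAK} and the Appendix we write $f_j=P_jf$. Constants in $\lesssim$ may depend on $K$, $N$ and $a$ unless we say otherwise. They never depend on $j$, $q$, or the final time.

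\section{A Conformal-Time Formulation of the Relativistic Euler Equations}

Define
\[
\nu=e^{L/(1+K)},\quad \Gamma=u^0,\quad v^j=\frac{au^j}{\Gamma},\quad h=\nu^K,\quad \HH=h\Gamma,\quad D=\nu\Gamma .
\]
Our unknown is
\[
W=(\ell,z),\qquad \ell=\ln D,\qquad z=\HH v .
\]
We have $\Gamma^{-2}=1-|v|^2$, $\HH^2=h^2+|z|^2$, and $D^2=\nu^2+\nu^{2-2K}|z|^2$. Hence $(L,au^j)\mapsto W$ is a diffeomorphism fixing the origin. Its image, the state space, is $\R^4$ if $K<1$ and is $\{|z|<D\}$ if $K=1$. We regard $v,h,\HH,\Gamma$ as functions of $W$. Let $\T=\partial_\tau+v\cdot\nabla$, and note that $\Phi$ is the flow of $v$.

\begin{proposition}[\textbf{The Equations in Conformal Time}]
The system \eqref{E:EULER} is equivalent to
\begin{equation}\label{E:SYSTEM}
\T\ell+\dv v=0,\qquad \T z+bz+\Gamma^{-1}\nabla h=0 .
\end{equation}
Moreover, $\varpi=\lambda\curl z$ and $D$ satisfy
\begin{equation}\label{E:CAUCHY}
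\varpi(\tau,\Phi_\tau(y))=\frac{\nabla\Phi_\tau(y)\,\varpi(1,y)}{\det\nabla\Phi_\tau(y)},\qquad D(\tau,\Phi_\tau(y))=\frac{D(1,y)}{\det\nabla\Phi_\tau(y)} .
\end{equation}
\end{proposition}

\begin{proof}
The component of \eqref{E:EULER} along $u$ is $\mathbf D_\alpha(\rho^{1/(1+K)}u^\alpha)=0$, that is, $D'+\dv(Dv)=0$. With $f=(\rho/\bar\rho)^{K/(1+K)}=a^{-3K}h$, the orthogonal part is $u^\alpha\mathbf D_\alpha(fu_\mu)+\partial_\mu f=0$. It is equivalent to its contractions with the Killing fields $\partial_j$, which are $u^\alpha\partial_\alpha(fu_j)+\partial_jf=0$. Since $fu_j=\lambda z^j$ and $u^\alpha\partial_\alpha=a^{-1}\Gamma\T$, we obtain \eqref{E:SYSTEM}.

Using $\HH^2=h^2+|z|^2$, the second equation can be written
\begin{equation}\label{E:LAMB}
(\lambda z)'+\varpi\times v+\lambda\nabla\HH=0 .
\end{equation}
Its curl is $\T\varpi=\varpi\cdot\nabla v-\varpi\dv v$. This and the continuity equation give \eqref{E:CAUCHY}.
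\end{proof}

The system \eqref{E:SYSTEM} makes sense for any positive $C^1$ function $\lambda$. We also write it as
\begin{equation}\label{E:MATRIX}
W'+A^k(W)\partial_kW+b(0,z)=0 .
\end{equation}
With $\fa^k=A^k(W)-A^k(0)$ and $\fN=(\fN^\ell,\fN^z)=-\fa^k\partial_kW$, this is
\begin{equation}\label{E:LINEARIZED}
\ell'+\dv z=\fN^\ell,\qquad z'+K\nabla\ell+bz=\fN^z .
\end{equation}

\subsection*{Local existence and continuation}
For $K>0$ the system is symmetrizable, by Lemma \ref{L:CURRENT} below. We use the following standard facts \cite{Kato,Majda}, where $N\ge3$.
\begin{itemize}
\item Data in $H^N$ with values in the state space launch a unique maximal solution in $C^0H^N\cap C^1H^{N-1}$, which depends continuously on the data. We may therefore assume smoothness when deriving energy estimates.
\item The solution continues as long as $\nabla W$ is bounded and $W$ stays in a compact subset of the state space. We say that it \emph{breaks down} if its maximal time is less than $\tau_*$.
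\item (\emph{Cauchy stability}.) On a fixed compact time interval, small data at either endpoint launch a solution on the whole interval. Its $H^N$ norm is at most a constant times that of the data.
\end{itemize}
For $K=0$, solutions have $L\in C^0H^{N-1}$ and $u^j\in C^0H^N$. They continue as long as $\|L\|_\infty+\sum_j\|u^j\|_{C^1}$ is bounded \cite[Section 3.2]{S13}.

\section{The Energy Current and the Equations of Variation}\label{S:CURRENTS}

Let $K>0$ and $m=1-K|v|^2$. For a variation $\dot W=(\dot\ell,\dot z)$ and a function $F(W)$, put $\dot F=\partial_WF\cdot\dot W$. Differentiating $D=\nu^{1-K}\HH$, $\HH^2=h^2+|z|^2$ and $v=z/\HH$ gives
\begin{equation}\label{E:VARIATIONS}
\frac{\dot h}{h}=\frac Km\Big(\dot\ell-\frac{v\cdot\dot z}{\HH}\Big),\qquad
\frac{\dot\HH}{\HH}=(1-|v|^2)\frac{\dot h}{h}+\frac{v\cdot\dot z}{\HH},\qquad
\dot v=\frac{\dot z}{\HH}-v\frac{\dot\HH}{\HH}.
\end{equation}

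\begin{definition}[\textbf{Current}]
For variations $\dot W,\ddot W$ we set
\[
\langle\dot W,\ddot W\rangle=h\dot h\ddot\ell+\HH\dot v\cdot\ddot z,\qquad Q=Q[\dot W]=\langle\dot W,\dot W\rangle,\qquad J=vQ+2h\dot h\dot v .
\]
The derivatives $\partial_WQ$ are taken with $\dot W$ fixed.
\end{definition}

\begin{lemma}[\textbf{Properties of the Current}]\label{L:CURRENT}
The form $\langle\cdot,\cdot\rangle$ is an inner product for which the $A^k$ are symmetric, and
\begin{equation}\label{E:Q}
Q=\frac mK\dot h^2+|\dot z|^2-(v\cdot\dot z)^2,\qquad |J|\le(c_s+3|v|)Q .
\end{equation}
If $(\T\dot\ell+\dv\dot v,\ \T\dot z+\Gamma^{-1}\nabla\dot h)=F$, then
\begin{equation}\label{E:DIVJ}
\partial_\tau Q+\dv J=2\langle\dot W,F\rangle+\T W\cdot\partial_WQ+Q\dv v+2\dot h\,\dot v\cdot\nabla h .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:VARIATIONS},
\begin{equation}\label{E:HV}
\HH\dot v=\dot z-v(v\cdot\dot z)-\Gamma^{-1}v\dot h .
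\end{equation}
Hence $\langle\dot W,\ddot W\rangle=\frac mK\dot h\ddot h+\dot z\cdot\ddot z-(v\cdot\dot z)(v\cdot\ddot z)$. Since $A^k\dot W=v^k\dot W+(\dot v^k,\Gamma^{-1}\dot h\,e_k)$, we have
\[
\langle\ddot W,A^k\dot W\rangle=v^k\langle\ddot W,\dot W\rangle+h\ddot h\dot v^k+h\dot h\ddot v^k,
\]
which is symmetric. Next, $\Gamma^{-2}\le m$ and $|\dot z-v(v\cdot\dot z)|^2\le|\dot z|^2-(v\cdot\dot z)^2$. So \eqref{E:HV} gives $|2h\dot h\dot v|\le(c_s+2K|v|)Q$. Finally, pairing the equation with $2\dot W$ gives $2\langle\dot W,\T\dot W\rangle+2h\dv(\dot h\dot v)=2\langle\dot W,F\rangle$, which is \eqref{E:DIVJ}.
\end{proof}

\begin{remark}[\textbf{Domain of Dependence}]\label{R:DOD}
Suppose that $\dot W'+A^k(W)\partial_k\dot W=O(|\dot W|)$ and that $\dot W$ initially vanishes on a ball. By \eqref{E:Q} and the local energy inequality, $\dot W$ vanishes on concentric balls whose radius decreases at a rate of at least $c_s+3|v|$. This applies to spatial derivatives of a solution and to differences of solutions.
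\end{remark}

\begin{lemma}[\textbf{Bounds Uniform in the Lorentz Factor}]\label{L:UNIFORM}
Let $0<K<1$. For all $W\in\R^4$, with constants independent of $W$,
\begin{gather}
|\partial_\ell^k\partial_z^\gamma(v,\ln h,\ln\HH)|\lesssim\HH^{-|\gamma|}\qquad(k+|\gamma|\ge1),\label{E:SYMBOL}\\
h|\dot\ell|+\Gamma^{-1}|\dot z|+|\dot h|+\HH|\dot v|\lesssim Q^{1/2}\lesssim h|\dot\ell|+|\dot z|,\label{E:COERCIVE}\\
z\cdot\partial_zQ\le2h\dot h\dot\ell,\qquad|\partial_\ell Q|\lesssim Q,\qquad|\partial_zQ|\lesssim\Gamma h^{-1}Q .\label{E:QDERIVATIVES}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{E:VARIATIONS}, the operators $\partial_\ell$ and $\HH\partial_z$ map $v$, $\ln h$ and $\ln\HH$ to functions of $v$ that are smooth on $|v|\le1$. Induction gives \eqref{E:SYMBOL}.

By continuity we may assume $s:=|v|\ne0$. Split $\dot z$ into its scalar component $\dot z_\parallel$ along $v$ and its orthogonal part $\dot z_\perp$. Then
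\[
Q=X^2+Y^2+|\dot z_\perp|^2,\qquad Y=\frac{\dot z_\parallel}{\Gamma},\qquad X=\sqrt{\frac mK}\,\dot h=\sqrt{\frac Km}\,(h\dot\ell-sY).
\]
Together with \eqref{E:HV}, this proves \eqref{E:COERCIVE}.

Let $Z=z\cdot\partial_z$. This operator annihilates $\dot z_\parallel$ and $\dot z_\perp$. From \eqref{E:VARIATIONS} we get $Z\ln h=-Ks^2/m$, $Z\ln\Gamma=s^2/m$ and $Zs=s(1-s^2)/m$. Therefore
\[
ZY=-\frac{s^2}{m}Y,\qquad ZX=-\frac{K(1-K)s^4}{m^2}X+\frac{(2-K)s^2-1}{m}\sqrt{\frac Km}\,sY .
\]
We have $|(2-K)s^2-1|\le m$ and $h\dot h\dot\ell=X^2+\sqrt{K/m}\,sXY$. Hence
\[
\tfrac12ZQ-h\dot h\dot\ell\le-X^2+2\sqrt{K/m}\,s|XY|-s^2Y^2/m\le0 .
\]
The same formulas give $|ZQ|\lesssim Q$. The operator $\partial_\ell+KZ$ annihilates $v$ and maps $h$ to $Kh$. Thus $|(\partial_\ell+KZ)Q|\lesssim Q$, and the bound for $\partial_\ell Q$ follows. Lastly, \eqref{E:Q}, \eqref{E:SYMBOL} and \eqref{E:COERCIVE} give
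\[
|\partial_zQ|\lesssim\HH^{-1}(h|\dot\ell|+|\dot z|)^2\lesssim\HH^{-1}\Gamma^2Q=\Gamma h^{-1}Q.\qedhere
\]
\end{proof}

\section{Estimates for Large Speeds of Sound}\label{S:LARGE}

In this section $1/3<K<1$, and $\lambda$ is any positive nonincreasing $C^1$ function with $\lambda(1)=1$. Constants depend only on $K$. Put $\beta=-b\ge0$ and
\[
\tp=\lambda\nabla,\qquad \chi_y=\lambda^{-3}e^{-|x-y|/\lambda},\qquad\|f\|_*^2=\sup_y\int\chi_y|f|^2\,dx .
\]
In the variable $x/\lambda$, the norm $\|\cdot\|_*$ is equivalent to the supremum of the $L^2$ norms over unit balls. Define
\[
\cN(\tau)=\|\ell\|_\infty+\|\tp z\|_\infty+\|\tp^4W\|_*+\sum_{|\alpha|=5}\big\|Q[\tp^\alpha W]^{1/2}\big\|_* .
\]
This quantity does not bound $z$ itself.

\begin{proposition}[\textbf{Estimates at the Length $\lambda$}]\label{P:LARGE}
If $W$ is an $H^5$ solution with $\cN\le1$ on $[1,T]$, then on this interval
\begin{gather}
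\cN(\tau)\le Ce^{CI(\tau)}\|W(1)\|_{H^5},\label{E:LARGE1}\\
\|\tp\ell\|_\infty+\|\tp v\|_\infty+\|\T(\lambda z)\|_\infty+\lambda\|\T\tp z\|_\infty\le C\cN .\label{E:LARGE2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the chain rule.} Since $|\ell|\le1$, we have $h\le D^K\lesssim1$ and $\HH=D^K\Gamma^{1-K}\gtrsim1$. By \eqref{E:SYMBOL}, all derivatives of $v$, $h$ and $\Gamma^{-1}$ with respect to $W$ are bounded.

By interpolation on unit balls in $x/\lambda$, the local $H^3$ norms of $\tp W$ are $O(\cN)$. So $\tp W$ and $\tp^2W$ are $O(\cN)$ in $L^\infty$, and $\tp^3W$ is $O(\cN)$ locally in $L^4$. In particular $|\tp h|\lesssim h$.

Let $\mathcal R$ denote any quantity with $\|\mathcal R\|_*\lesssim\cN$. A product of factors $\tp^kW$, $1\le k\le4$, of total order at most $6$ is of this type. With $\Theta=|\tp^5\ell|+\HH^{-1}|\tp^5z|$, the bound \eqref{E:COERCIVE} shows that $h\Theta=\mathcal R$.

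Fix $|\alpha|=5$ and put $\dot W=\tp^\alpha W$. The differences $\tp^\alpha v-\dot v$ and $\tp^\alpha h-\dot h$ contain at most four derivatives on any factor. Hence \eqref{E:SYMBOL} and \eqref{E:COERCIVE} give
\begin{equation}\label{E:CHAIN}
\begin{gathered}
|\tp^kv|+|\tp^kh|\lesssim\mathcal R\quad(1\le k\le5),\qquad|\tp(\tp^\alpha h-\dot h)|\lesssim h\Theta+\mathcal R,\\
|\tp(\tp^\alpha v-\dot v)|+|\tp^5\Gamma^{-1}|\lesssim\Theta+\mathcal R .
\end{gathered}
\end{equation}

\emph{Step 2: the top order.} Applying $\tp^\alpha=\lambda^5\partial^\alpha$ to \eqref{E:SYSTEM}, we obtain the equations of Lemma \ref{L:CURRENT} with
\[
F=-4\beta\dot W-\beta(\dot\ell,0)-\lambda^{-1}\mathfrak F,
\]
where
\[
\mathfrak F=[\tp^\alpha,v\cdot\tp]W+\Big(\tp\cdot(\tp^\alpha v-\dot v),\ [\tp^\alpha,\Gamma^{-1}]\tp h+\Gamma^{-1}\tp(\tp^\alpha h-\dot h)\Big).
\]
We claim that $Q[\mathfrak F]^{1/2}=\mathcal R$. The terms of the first commutator with one derivative on $v$ are bounded scalar multiples of vectors $\tp^{\gamma}W$, $|\gamma|=5$. These are controlled by the definition of $\cN$. For all other terms we use the upper bound in \eqref{E:COERCIVE} together with \eqref{E:CHAIN}. Each occurrence of $\Theta$ carries a factor $h$. In the first component the factor comes from \eqref{E:COERCIVE}. In $\tp^5\Gamma^{-1}\,\tp h$ it comes from $|\tp h|\lesssim h$. This proves the claim.

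By \eqref{E:SYSTEM}, $|\T\ell|\lesssim\lambda^{-1}$ and $|\T z-\beta z|\lesssim\lambda^{-1}h/\Gamma$. So \eqref{E:QDERIVATIVES} gives $\T W\cdot\partial_WQ\le2\beta h\dot h\dot\ell+C\lambda^{-1}Q$. The first term cancels the contribution of $-\beta(\dot\ell,0)$ to \eqref{E:DIVJ}, and we obtain
\[
\partial_\tau Q+\dv J\le-8\beta Q+C\lambda^{-1}(Q+\mathcal R^2).
\]
Since $\partial_\tau\chi_y\le3\beta\chi_y$, $|\nabla\chi_y|\le\chi_y/\lambda$ and $|J|\le4Q$, it follows that
\[
\frac{d}{d\tau}\int\chi_yQ\,dx\le C\lambda^{-1}\cN^2 .
\]

\emph{Step 3: lower orders.} For $|\gamma|=4$, \eqref{E:SYSTEM} and \eqref{E:CHAIN} give
\[
(\T+4\beta)\tp^\gamma\ell=\lambda^{-1}\mathcal R,\qquad(\T+3\beta)\tp^\gamma z=\lambda^{-1}\mathcal R .
\]
As in Step 2, $\frac{d}{d\tau}\int\chi_y|\tp^\gamma W|^2dx\le C\lambda^{-1}\cN^2$. Finally,
\[
\lambda\T\ell=-\tp\cdot v,\qquad\T(\lambda z)=-\Gamma^{-1}\tp h,\qquad\lambda\T\tp z=-\tp v^k\,\tp_kz-\tp(\Gamma^{-1}\tp h).
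\]
The right-hand sides are $O(\cN)$ in $L^\infty$, and \eqref{E:LARGE2} follows. Integrating along flow lines and adding the previous bounds, we get $\cN^2(\tau)\le C\cN^2(1)+C\int_1^\tau\lambda^{-1}\cN^2$. Gronwall's inequality yields \eqref{E:LARGE1}.
\end{proof}

\section{Estimates for Finite Conformal Time and for Strong Friction}\label{S:STRONG}

Let $0<K\le1/3$, so that $b\ge0$, and let $N\ge3$. The function
\[
e=D(\HH-1)-\frac{K}{1+K}(\nu^{1+K}-1)
\]
satisfies $de=(\HH-1)\,dD+Dv\cdot dz$. Hence $e=\frac12(K\ell^2+|z|^2)+O(|W|^3)$, and by \eqref{E:LAMB},
\begin{equation}\label{E:L2}
\frac{d}{d\tau}\int e\,dx=-b\int\frac{D}{\HH}|z|^2\,dx .
\end{equation}

For a nondecreasing $C^1$ function $R(\tau)\ge1$, let $\|f\|_{k,R}^2=\sum_{|\alpha|\le k}R^{2|\alpha|}\|\partial^\alpha f\|_2^2$, with inner product $(\cdot,\cdot)_{k,R}$. Set
\[
E=\int e\,dx+\sum_{1\le|\alpha|\le N}R^{2|\alpha|}\int Q[\partial^\alpha W]\,dx .
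\]

\begin{lemma}[\textbf{Energy Inequality}]\label{L:ENERGY}
If $\|W\|_{N,R}$ is sufficiently small, then $E\approx\|W\|_{N,R}^2$ and
\[
E'+\tfrac12b\|z\|_{N,R}^2\le C\|W\|_{N,R}\|z\|_{N,R}\|\nabla W\|_{N-1,R}+CRR'\|\nabla W\|_{N-1,R}^2 .
\]
The constants depend only on $K$ and $N$.
\end{lemma}

\begin{proof}
Let $S(W)$ be the matrix of $Q$, so $S(0)=\mathrm{diag}(K,1,1,1)$, and let $\dot W=\partial^\alpha W$. By \eqref{E:MATRIX}, $\frac d{d\tau}\int Q=\int(b\mathcal P_1+\mathcal P_2)$, where
\begin{align*}
\mathcal P_1&=-2\langle\dot W,(0,\dot z)\rangle-z\cdot\partial_zQ,\\
\mathcal P_2&=\big\{\partial_k(SA^k)-(A^k\partial_kW)\cdot\partial_WS\big\}\dot W\cdot\dot W-2\langle\dot W,[\partial^\alpha,A^k]\partial_kW\rangle .
\end{align*}
For $\Sigma=\mathrm{diag}(1,-1,-1,-1)$ we have $S(\Sigma W)=\Sigma S(W)\Sigma$ and $A^k(\Sigma W)=-\Sigma A^k(W)\Sigma$. So $\mathcal P_1$ is even and $\mathcal P_2$ is odd under $z\mapsto-z$. Evenness gives
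\[
\mathcal P_1\le-|\dot z|^2+C|z||\dot z||\dot W|+C|z|^2|\dot W|^2 .
\]
After summation and addition of \eqref{E:L2}, the last two terms are absorbed, because $\|z\|_\infty\lesssim\|z\|_{N,R}$.

The expression $\mathcal P_2$ is a sum of monomials $F(W)\,\partial^\alpha W\,\partial^{\gamma_1}W\cdots\partial^{\gamma_r}W$ in the components of $W$, with $r\ge2$, $|\gamma_i|\ge1$ and $\sum|\gamma_i|=|\alpha|+1$. By oddness, each monomial contains a derivative of $z$ or has $F=O(|z|)$. The Sobolev product inequality
\[
\Big\|\prod_i(R\partial)^{\delta_i}f_i\Big\|_2\lesssim\prod_i\|f_i\|_{N-1,R},\qquad\sum_i|\delta_i|\le N-1,
\]
holds uniformly in $R\ge1$ by scaling. Apply it to components of $R\nabla W$. This gives $R^{2|\alpha|}\int|\mathcal P_2|\lesssim R^{-1}\|z\|_{N,R}\|R\nabla W\|_{N-1,R}^2$, which is the first error term. The second comes from differentiating the weights.
\end{proof}

\begin{proposition}\label{P:STRONG}
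Suppose that $\tau_*<\infty$, or that $K<1/3$, $\tau_*=\infty$ and \textbf{A2} holds with $\mathfrak q_\infty=0$. Then small data launch global solutions, and
\[
\sup_\tau\|W\|_{H^N}+\int_1^{\tau_*}\|v\|_{C^1}\,d\tau\lesssim\|W(1)\|_{H^N}.
\]
\end{proposition}

\begin{proof}
If $\tau_*<\infty$, take $R=1$. Then $E'\le CE^{3/2}$ on a bounded interval, and the claim follows.

In the other case, let $0<\kappa\le1$. By \eqref{E:MU} there is $\tau_0$ with $|(1/b)'|\le\kappa/2$ for $\tau\ge\tau_0$. By Cauchy stability we may start at $\tau_0$. Put
\[
R^2=1+b(\tau_0)^{-2}+\kappa\int_{\tau_0}^\tau\frac{ds}{b},\qquad\mathcal C=b^{-1}(z,\nabla\ell)_{N-1,R}.
\]
Then $(R^2-b^{-2})'\ge0$, so $bR\ge1$. It follows that $|\mathcal C|\le CE$ and $R'/(bR)\le1$. Suppose that $\|W\|_{N,R}\le\eps$. Then $\|\fN\|_{N-1,R}\le C\eps\|\nabla W\|_{N-1,R}$. By \eqref{E:LINEARIZED}, with unmarked norms equal to $\|\cdot\|_{N-1,R}$,
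\[
\mathcal C'\le-\frac Kb\|\nabla\ell\|^2+\frac Cb\|\nabla z\|^2+C\|z\|\|\nabla\ell\|+\frac{C\eps}{b}\|\nabla W\|^2
\le-\frac{K}{2b}\|\nabla W\|^2+Cb\|z\|_{N,R}^2 .
\]
Here $C$ depends only on $K$ and $N$. Since $RR'=\kappa/(2b)$, Lemma \ref{L:ENERGY} gives
\[
(E+\gamma\mathcal C)'\le-\big(\tfrac12-C\gamma-C\eps\big)b\|z\|_{N,R}^2-\big(\tfrac12K\gamma-C\kappa-C\eps\big)b^{-1}\|\nabla W\|^2 .
\]
Choose $\gamma$, then $\kappa$, then $\eps$ small. A continuity argument gives global existence and
\[
\sup_\tau\|W\|_{N,R}^2+\int_{\tau_0}^\infty b\|z\|_{N,R}^2\,d\tau\lesssim\|W(\tau_0)\|_{H^N}^2 .
\]
By the scaled Sobolev inequality, $\|v\|_{C^1}\lesssim\|z\|_{C^1}\lesssim R^{-3/2}\|z\|_{N,R}$. Since $\int R^{-3}b^{-1}d\tau=\frac2\kappa\int R^{-2}R'\,d\tau<\infty$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Dispersive Estimates for Weak Friction}\label{S:WEAK}

In this section $0<K<1/3$, $N\ge3$, $\tau_*=\infty$, \eqref{E:CRITERION} holds, and \textbf{A2} holds with $\mathfrak q_\infty>0$. By \eqref{E:MU}, $\tau b\to\mu<\infty$. Moreover $\mu\ge1$, since otherwise $\lambda\lesssim\tau$.

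If $\mu=1$, let $G=\lambda^{-1/2}$. If $\mu>1$, let $G=\tau^{-\sigma}$ with $\frac12<\sigma<\min(\frac\mu2,\frac58)$. For a large fixed $\tau_0$ and all $\tau\ge\tau_0$,
\begin{equation}\label{E:G}
\begin{gathered}
b^2+|b'|\lesssim\tau^{-2},\qquad 0\le-G'/G\le b/2,\qquad G\in L^2,\\
\lambda^{-1}\lesssim G^2,\qquad\tau^{-5/8}\lesssim G\lesssim\tau^{-1/2}.
\end{gathered}
\end{equation}
The last bound holds because $G^2$ is monotone and integrable. Put $V=W/G$. With time norms over $[\tau_0,T]$, define
\[
\mathcal S(T)=\|W\|_{L^\infty H^N}+\|\nabla V\|_{L^\infty H^1}+\sup_{6\le q<\infty}q^{-1/2}\|V\|_{L^pW^{1,q}}+\sup_y\|z\|_{L^1C^{5/4}(B_y)} .
\]
By Sobolev embedding, $\mathcal S$ is continuous in $T$.

\begin{proposition}[\textbf{Improvement of the Bootstrap Assumption}]\label{P:WEAK}
Let $\eps_0=\|W(\tau_0)\|_{H^N}$. If $\mathcal S(T)\le\eps$ and $\eps$ is sufficiently small, then $\mathcal S(T)\lesssim\eps_1:=\eps_0+\eps^{3/2}$.
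\end{proposition}

\begin{proof}
By \eqref{E:L2} and Sobolev embedding,
\begin{equation}\label{E:BASIC}
\|W\|_2\lesssim\eps_0,\qquad\|W\|_\infty\lesssim\eps G .
\end{equation}
We use the quantities $\omega_{j,r}$ of Proposition \ref{P:PRODUCT} and the norms $[\,\cdot\,]_j$ of Proposition \ref{P:STRICHARTZ}.

\medskip\noindent\emph{Step 1: energies at a fixed frequency.} For $j\ge1$ let
\[
\mathcal E_j=\int Q[W_j]\,dx+b\,\mathcal C_j,\qquad\mathcal C_j=\int z_j\cdot\nabla(-\Delta)^{-1}\ell_j\,dx,\qquad\mathcal F_j=G^{-2}\mathcal E_j .
\]
As $\tau_0$ is large, $\mathcal F_j\approx\|V_j\|_2^2$. The function $W_j$ solves
\[
W_j'+A^k(W)\partial_kW_j+b(0,z_j)=-[P_j,\fa^k]\partial_kW .
\]
By \eqref{E:PRODUCT} and H\"older's inequality, for every $6\le q\le\infty$,
\[
\frac d{d\tau}\int Q[W_j]\le-2b\|z_j\|_2^2+Cb\|W\|_\infty\|W_j\|_2^2+C\|\nabla W\|_q\,\omega_{j,2}\|W_j\|_p .
\]
By \eqref{E:LINEARIZED} and \eqref{E:PRODUCT},
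\[
\mathcal C_j'\le-K\|\ell_j\|_2^2+\|z_j\|_2^2-b\,\mathcal C_j+C\|W\|_\infty\omega_{j,2}^2 .
\]
The leading terms of $\mathcal E_j'$ add up to $-b(K\|\ell_j\|_2^2+\|z_j\|_2^2)$. This equals $-b\mathcal E_j$ up to an error $O(b^2+b\|W\|_\infty)\mathcal E_j$. Using \eqref{E:G} and \eqref{E:BASIC}, and writing $\Omega_j=\omega_{j,2}/G$, we conclude that
\begin{equation}\label{E:FJ}
\mathcal F_j'\le C\tau^{-3/2}\big(\mathcal F_j+\eps\,\Omega_j^2\big)+CG\|\nabla V\|_q\,\Omega_j\|V_j\|_p .
\end{equation}

\medskip\noindent\emph{Step 2: a decreasing Sobolev exponent.} Let
\[
\varphi(\tau)=\tau^{-3/2}+G^2+\Big(\frac{\|V\|_6}{\eps}\Big)^3+\sum_{q\in\{8,16,32,\dots\}}\Big(\frac{\|\nabla V\|_q}{\eps q}\Big)^{p(q)} .
\]
The term with index $q$ has time integral at most $q^{-p/2}\le q^{-1}$. Hence $\int_{\tau_0}^T\varphi\le C_0$, with $C_0$ independent of $T$ and $\eps$. Define
\[
s(\tau)=3-\frac1{20C_0}\int_{\tau_0}^\tau\varphi\in[2.95,3],\qquad M=\eps+\sup_{\tau\le T,\ j\ge1}2^{js(\tau)}\|V_j(\tau)\|_2<\infty .
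\]
For $j\le0$ we have $\|V_j\|_2\lesssim\eps2^{-j}$. So \eqref{E:ENVELOPE} gives $\Omega_j\lesssim M2^{-js}$.

Given $j\ge1$, choose a power $q$ of $2$ with $8j\le q<16j$. Since $2^{3js/q}\lesssim1$ and $M\ge\eps$,
\[
\|V_j\|_p\le\|V_j\|_2^{1-3/q}\|V_j\|_6^{3/q}\lesssim M2^{-js}\big(\|V\|_6/\eps\big)^{3/q}.
\]
Young's inequality with exponents $(2,p,q)$ gives
\[
G\cdot\frac{\|\nabla V\|_q}{\eps q}\cdot\Big(\frac{\|V\|_6}{\eps}\Big)^{3/q}\le\varphi .
\]
Therefore \eqref{E:FJ} implies
\[
\mathcal F_j'-C\tau^{-3/2}\mathcal F_j\le C\eps M^2j\varphi\,2^{-2js}\le C\eps M^2\big(2^{-2js}\big)' .
\]
Integrating, $2^{2js}\mathcal F_j\lesssim\eps_0^2+\eps M^2$. Thus $M^2\lesssim\eps^2+\eps M^2$, so $M\lesssim\eps$, and then
\begin{equation}\label{E:HIGH}
\|V_j\|_{L^\infty L^2}\lesssim\eps_12^{-2.95j}\qquad(j\ge1).
\end{equation}

\medskip\noindent\emph{Step 3: the nonlinearity.} Take $q=200$, so that $2.95(1-3/q)>2.9$. We have $\|V_i\|_{L^qL^p}\le\|V_i\|_{L^\infty L^2}^{1-3/q}\|V_i\|_{L^3L^6}^{3/q}$. Use \eqref{E:HIGH} for $i\ge1$ and $\|V_i\|_2\lesssim\eps2^{-i}$ for $i\le0$. This gives
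\[
\sum_{i\in\mathbb Z}2^{is}\|V_i\|_{L^qL^p}\lesssim\eps\qquad\text{for }s=1.5\text{ and }s=2.9 .
\]
By \eqref{E:ENVELOPE}, $\|\omega_{j,p}/G\|_{L^q_\tau}\lesssim\eps2^{-js}$ for these two values. By \eqref{E:PRODUCT},
\begin{equation}\label{E:FORCING}
\|\fN_j/G\|_{L^1L^2}\lesssim2^j\|G\|_{L^2_\tau}\|V\|_{L^pL^q}\|\omega_{j,p}/G\|_{L^q_\tau}\lesssim\eps^2\min\big(2^{-j/2},2^{-1.9j}\big).
\end{equation}

\medskip\noindent\emph{Step 4: sound waves.} Write $V=V^{\rm ac}+(0,z^\circ/G)$, where $z^\circ$ is the divergence-free part of $z$. Let
\[
\Psi=G^{-1}\big\{c_s|\nabla|\ell+i(\dv z-\tfrac12b\ell)\big\}.
\]
Then \eqref{E:LINEARIZED} gives $\Psi'+(\frac b2+\frac{G'}G)\Psi-ic_s|\nabla|\Psi=F$, where $\frac b2+\frac{G'}{G}\ge0$ and
\[
GF=c_s|\nabla|\fN^\ell+i\big\{\dv\fN^z-\tfrac12b\,\fN^\ell-(\tfrac14b^2+\tfrac12b')\ell\big\}.
\]
For $\tau\ge\theta_j:=\max(\tau_0,2^{-j})$ we have $b\lesssim2^j$, so
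\[
\|F_j\|_2\lesssim\tau^{-2}\|V_j\|_2+2^j\|\fN_j/G\|_2 .
\]
On the same interval, $V_j^{\rm ac}$ is recovered from the real and imaginary parts of $\Psi_j$. This involves bounded functions of time and convolution kernels of $L^1$ norm $O(2^{-j})$. Hence $[V_j^{\rm ac}]_j\lesssim2^{-j}[\Psi_j]_j$ there.

Let $j\ge1$. By \eqref{E:HIGH} and \eqref{E:FORCING}, $\|\Psi_j\|_{L^\infty L^2}\lesssim\eps_12^{-1.9j}$ and $\|F_j\|_{L^1L^2}\lesssim\eps_12^{-0.9j}$. Divide $[\tau_0,T]$ into $2^j$ intervals on each of which $\|F_j\|_{L^1L^2}\lesssim\eps_12^{-1.9j}$. Apply Proposition \ref{P:STRICHARTZ} on each one. All time exponents are at least $2$, so summation costs at most $2^{j/2}$. Thus $[V_j^{\rm ac}]_j\lesssim\eps_12^{-2.4j}$.

Let $j\le0$, so that $\theta_j\approx2^{-j}$. By \eqref{E:BASIC}, $\|V\|_2\lesssim\eps_0\tau^{5/8}$. If $\theta_j<T$, this and \eqref{E:FORCING} give
\[
\|\Psi_j(\theta_j)\|_2+\int_{\theta_j}^T\|F_j\|_2\,d\tau\lesssim\eps_12^{3j/8}.
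\]
So $[V_j^{\rm ac}]_j\lesssim\eps_12^{-5j/8}$ on $[\theta_j,T]$. For the times before $\theta_j$, Bernstein's inequality gives, for $2\le q\le\infty$,
\[
\|V_j^{\rm ac}\|_{L^pL^q}\lesssim\eps_0\theta_j^{5/8+1/p}2^{3j/p}\lesssim\eps_02^{2j/p-5j/8}.
\]
We have shown that, on all of $[\tau_0,T]$,
\begin{equation}\label{E:ACOUSTIC}
[V_j^{\rm ac}]_j\lesssim\eps_1\min\big(2^{-5j/8},2^{-2.4j}\big).
\end{equation}

Each spatial derivative costs a factor $2^j$ in these norms. For $q\ge6$ we have $5/8<2/3\le2/p\le1$. Summing \eqref{E:ACOUSTIC}, with Bernstein's inequality for the second term, we get
\begin{equation}\label{E:SUMMED}
q^{-1/2}\big(\|V^{\rm ac}\|_{L^pW^{1,q}}+\|\nabla V^{\rm ac}\|_{L^pL^\infty}\big)+\|\nabla V^{\rm ac}\|_{L^\infty L^2}+\sup_y\|V^{\rm ac}\|_{L^2C^{5/4}(B_y)}\lesssim\eps_1 .
\end{equation}
The two slowest high-frequency series here are $\sum2^{(1/q-0.4)j}$ and $\sum(1+j)^{1/2}2^{-0.15j}$.

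\medskip\noindent\emph{Step 5: vorticity.} Since $v=z/\HH(W)$ and $H^3\subset C^{5/4}$, we have $\sup_y\|v\|_{L^1C^{5/4}(B_y)}\lesssim\eps$. In this step, let $\Phi$ be the flow starting at $\tau_0$. Flow lines that start within distance $1/2$ of $y$ cannot leave $B_y$. Gronwall's inequality, applied to $\nabla\Phi$ and its difference quotients, gives $\|\Phi-\mathrm{id}\|_{C^{5/4}}\lesssim\eps$.

By \eqref{E:CAUCHY}, $\|\varpi\|_2+\|\varpi\|_{C^{1/4}}\lesssim\eps_0$. Since $z^\circ=\lambda^{-1}\curl(-\Delta)^{-1}\varpi$, the Sobolev and Schauder inequalities give
\[
\|\nabla z^\circ\|_2+\|z^\circ\|_6+\|z^\circ\|_{C^{5/4}}\lesssim\eps_0\lambda^{-1}\lesssim\eps_0G^2 .
\]
As $G\in L^2\cap L^\infty$, the estimate \eqref{E:SUMMED} holds for $z^\circ/G$, and hence for $V$. Together with \eqref{E:HIGH}, this bounds the second and third terms of $\mathcal S$ by $C\eps_1$. The fourth term is at most $\|G\|_{L^2_\tau}\sup_y\|V\|_{L^2C^{5/4}(B_y)}\lesssim\eps_1$.

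\medskip\noindent\emph{Step 6: the top order.} Let $\mathcal F=\eps_1^2+\sum_{j\ge1}2^{2jN}\mathcal F_j$. Since $\|\nabla V\|_2\lesssim\eps_1$, we have $\|V\|_{\dot H^N}^2\lesssim\mathcal F$. Sum \eqref{E:FJ} with $q=\infty$ and use \eqref{E:ENVELOPE}. This gives
\[
\mathcal F'\le C\big(\tau^{-3/2}+G\|\nabla V\|_\infty\big)\mathcal F .
\]
By \eqref{E:SUMMED} for $V$ and H\"older's inequality, $\int_{\tau_0}^\tau G\|\nabla V\|_\infty\lesssim q^{1/2}\tau^{1/q}$. Taking $q=6+\ln\tau$, we find
\[
\|W(\tau)\|_{\dot H^N}\lesssim\eps_1\tau^{-1/2}\exp\big(C\sqrt{6+\ln\tau}\big)\lesssim\eps_1 .
\]
With \eqref{E:BASIC}, this bounds the first term of $\mathcal S$.
\end{proof}

\section{The Future Stability Theorem}\label{S:STABILITY}

\begin{theorem}[\textbf{Future Stability Under the Sharp Condition}]\label{T:STABILITY}
Assume \textbf{A1} and \eqref{E:CRITERION}, so that $K<2/3$. If $0<K<1/3$ and $\tau_*=\infty$, assume \textbf{A2}. Let $N\ge3$ if $K\le1/3$, and $N\ge5$ otherwise. If $\mathring\eps$ is sufficiently small, then the solution exists on $[1,\infty)\times\R^3$, and
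\begin{equation}\label{E:MAIN}
\sup_y\int_1^{\tau_*}\|v\|_{C^1(B_y)}\,d\tau+\sup_t\big(\|\Phi_t-\mathrm{id}\|_{C^1}+\|\ell\|_\infty\big)\le C\mathring\eps .
\end{equation}
In particular, \eqref{E:BACKGROUND} is future-stable in $H^N$. Furthermore, for all $t\ge1$,
\begin{align}
\|L\|_{H^N}+a\sum_j\|u^j\|_{H^N}&\le C\mathring\eps&&\text{if }0<K\le1/3,\label{E:MAINSMALL}\\
\|\nabla\ell\|_\infty+\|z\|_{C^1}&\le C\mathring\eps\,a^{3K-1}&&\text{if }K>1/3 .\label{E:MAINLARGE}
\end{align}
\end{theorem}

\begin{proof}
We have $\|W(1)\|_{H^N}\approx\mathring\eps$. It is enough to bound the first term in \eqref{E:MAIN}. Indeed, the flow line from $y$ then stays in $B_y$, Gronwall's inequality bounds $\Phi-\mathrm{id}$, and \eqref{E:CAUCHY} bounds $\ell$.

The case $K=0$ is due to Speck, and we include a short argument. Here $\T(\lambda z)=0$. So with $\mathring z=z(1)$,
\begin{equation}\label{E:DUST}
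\Phi_\tau(y)=y+\int_1^\tau\frac{\mathring z(y)\,ds}{\sqrt{\lambda(s)^2+|\mathring z(y)|^2}},\qquad z=\lambda^{-1}\mathring z\circ\Phi_\tau^{-1}.
\end{equation}
Thus $\|\Phi-\mathrm{id}\|_{C^1}\lesssim\mathring\eps$ and $\|z\|_{C^1}\lesssim\mathring\eps/\lambda$. By \eqref{E:CAUCHY}, $L$ is bounded. The solution is therefore global, and \eqref{E:MAIN} holds.

Let $0<K\le1/3$. By \eqref{E:MU}, either Proposition \ref{P:STRONG} applies or we are in the setting of Section \ref{S:WEAK}. In the latter case, Cauchy stability gives $\mathcal S(\tau_0)\lesssim\eps_0\lesssim\mathring\eps$. Take $\eps=C_*\eps_0$ with $C_*$ large. For small $\eps_0$, Proposition \ref{P:WEAK} improves $\mathcal S(T)\le\eps$ to $\mathcal S(T)\le\eps/2$. By continuity and the continuation criterion, the solution is global and $\mathcal S\lesssim\mathring\eps$. In both cases \eqref{E:MAIN} and \eqref{E:MAINSMALL} follow.

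Let $K>1/3$. Since $I(\tau_*)<\infty$, \eqref{E:LARGE1} and continuity give $\cN\lesssim\mathring\eps$ on the maximal interval. Since $\lambda\le1$, we have $\tau_*\le1+I(\tau_*)<\infty$. Integrating the bound for $\T(\lambda z)$ in \eqref{E:LARGE2} gives $\|\lambda z\|_\infty\lesssim\mathring\eps$. This proves \eqref{E:MAINLARGE}, and with it global existence. Finally, $\|v\|_{C^1}\lesssim\mathring\eps/\lambda$ is integrable.
\end{proof}

\begin{remark}
The additional decay of the velocity in \cite{S13} is also recovered. By \eqref{E:SYSTEM} and \eqref{E:MAINSMALL}, $\|z\|_{H^{N-1}}\lesssim\mathring\eps\lambda^{-1}(1+\int_1^\tau\lambda)$. Under Speck's hypotheses, $\mathscr B/\lambda$ is eventually nonincreasing and $\int\mathscr B\,d\tau<\infty$. Hence $\mathscr B\|z\|_{H^{N-1}}\lesssim\mathring\eps$.
\end{remark}

\section{The Sharpness of the Hypotheses}\label{S:SHARP}

In this section, \emph{arbitrarily small data} means a sequence of smooth, compactly supported perturbations that tends to zero in every $H^N$.

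\begin{theorem}[\textbf{Instability}]\label{T:INSTABILITY}
Let $0\le K\le1$. Assume \textbf{A1} and suppose that \eqref{E:CRITERION} fails.
\begin{enumerate}
\item The solution \eqref{E:BACKGROUND} is not future-stable in any $H^N$.
\item There are arbitrarily small data whose solutions break down in each of these cases:
\begin{itemize}
\item $K\in\{0,1/3\}$;
\item $0<K<1/3$, \textbf{A2} holds, and $\tau/\lambda$ is unbounded;
\item $1/3<K<1$, and \textbf{A2} holds with $\mathfrak q_\infty>0$.
\end{itemize}
\item Let $1/3<K<1$, and suppose that $\tau_*<\infty$ or that \textbf{A2} holds with $\mathfrak q_\infty=0$. There are $\delta=\delta(K)>0$ and arbitrarily small data whose solutions break down or attain $L(t,0)\ge\delta$.
\end{enumerate}
\end{theorem}

The second part rests on the following construction.

\begin{proposition}[\textbf{Breakdown of Thin Sound Pulses}]\label{P:PULSE}
Let $0<K<1$. Let $\lambda\in C^1([1,\infty))$ be positive, with $\tau|b|$ bounded and $T^{-1/2}\int_1^T\lambda^{-1/2}d\tau$ unbounded. Then there are a time $\tau_0$ and arbitrarily small data at $\tau_0$, with $z=0$, for which the solution of \eqref{E:SYSTEM} breaks down.
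\end{proposition}

\begin{proof}
Constants depend only on $K$ and $\sup\tau|b|$. We take $\tau_0$ large and then $T$ large. Set
\[
G=\Big(\frac{\lambda(\tau_0)}{\lambda}\Big)^{1/2},\qquad\Lambda=\frac8{1-K},\qquad\eps=\Lambda\Big/\int_{\tau_0}^TG,\qquad M=3+6\Lambda .
\]
Choose $\chi\in C_c^\infty((-2,0))$ with $0\le\chi\le1=\chi(-1)$. Choose $\zeta\in C_c^\infty(\R^2)$ equal to $1$ on the disk of radius $2\sqrt M$. The data are
\[
z=0,\qquad c_s\ell=\eps\chi(x^1)\,\zeta(\bar x/\sqrt T),\qquad\bar x=(x^2,x^3).
\]
Their $H^N$ norm is at most $C_N\eps\sqrt T$, which tends to $0$ along a sequence $T\to\infty$. Since $G'=-bG/2$, we have $\eps G\le\eps+C/\tau_0$ on $[\tau_0,T]$, and this is small. Suppose that the solution exists on $[\tau_0,T]$.

\emph{Reduction to one dimension.} Let $X_0(\tau)=c_s(\tau-\tau_0)$. Comparison with the zero solution shows that $W=0$ for $x^1\ge X_0(\tau)$. Let $\mathcal B_\tau$ be the ball with center $(X_0(T),0,0)$ and radius
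\[
c_s(T-\tau)+3+6\int_\tau^T\eps G .
\]
The least value of $x^1$ on $\mathcal B_\tau$ lies between $X_0(\tau)-M$ and $X_0(\tau)-3$. On $\mathcal B_{\tau_0}\cap\{x^1\le0\}$ we have $|\bar x|^2\le4MT$. So the data do not depend on $\bar x$ in $\mathcal B_{\tau_0}$.

Assume, as a bootstrap, that $|v|\le2\eps G$ on the balls $\mathcal B_\tau$ up to some time. By Remark \ref{R:DOD}, $\partial_2W=\partial_3W=0$ there, and then $z^2=z^3=0$ by \eqref{E:SYSTEM}. Write $v^1=\tanh\psi$ and $r_\pm=\psi\pm c_s\ln\nu$. In these Riemann invariants (compare \cite[Lemma 1]{OO}), the system becomes
\[
(\partial_\tau+c_\pm\partial_1)r_\pm=-\frac{bv^1}{1\pm c_sv^1},\qquad c_\pm=\frac{v^1\pm c_s}{1\pm c_sv^1}.
\]
We work on the $x^1$-axis. Characteristics traced backward stay in the balls.

\emph{Amplitudes.} A backward $c_-$-characteristic starting behind $X_0$ reaches $X_0$ or the initial time within time $M/c_s$. Over such a time, $G$ changes by a factor $1+O(1/\tau_0)$. With $\tau_1=\tau_0+M/c_s$, we obtain
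\[
|r_-|\le\eps\mathbf 1_{\{\tau\le\tau_1\}}+C\eps G/\tau .
\]
The source in the equation for $r_+$ is $-\frac b2(r_++r_-)+O(|b|\psi^2)$. Therefore
\[
|(\partial_\tau+c_+\partial_1)(r_+/G)|\le C\tau^{-1}\big(|r_-|/G+\eps^2G\big),
\]
and the right-hand side has integral at most $C\eps/\tau_0$. For large $\tau_0$, on the $c_+$-characteristic that starts at $\xi$,
\[
|r_+-\eps G\chi(\xi)|\le0.1\,\eps G,\qquad|r_-|\le\big(0.1+\mathbf 1_{\{\tau\le\tau_1\}}\big)\eps G .
\]
Thus $|v|\le1.1\,\eps G$, and the bootstrap closes on $[\tau_0,T]$.

\emph{Crossing.} The line $X_0$ is a $c_+$-characteristic. Let $X_1$ be the one that starts at $-1$. Since the solution is $C^1$, the gap $X_0-X_1$ stays positive. Up to time $\tau_1$ the gap is at most $1+C\eps$. Afterward, while $X_1$ is in the balls, we have $\psi\ge0.4\,\eps G$ on $X_1$, so
\[
c_+-c_s=\frac{(1-K)v^1}{1+c_sv^1}\ge\frac{1-K}4\,\eps G .
\]
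Hence the gap decreases and $X_1$ stays in the balls. At time $T$ the gap is at most $1-\frac{1-K}4\Lambda+C\eps=-1+C\eps<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:INSTABILITY}]
Let $\zeta\in C_c^\infty(\R^3)$ be radial and equal to $1$ on the unit ball.

(1) Take $L=0$ and $(u^1,u^2,u^3)=\eps\zeta(x)(-x^2,x^1,0)$ with any $\eps>0$. Suppose that the solution is global and that $|\nabla\Phi-\mathrm{Id}|\le1/2$ in operator norm for all time. By uniqueness, the solution is invariant under $x\mapsto-x$ and under rotations about the $x^3$-axis. So the origin is at rest, and $\nabla v(\tau,0)$ and $\nabla\Phi_\tau(0)$ commute with those rotations.

Consequently $\nabla\Phi_\tau(0)$ acts on the horizontal plane as a complex number $re^{i\vartheta}$, and on the axis as a real number $s$. Here $r,s\in[1/2,3/2]$, and the continuous angle with $\vartheta(1)=0$ satisfies $|\vartheta|\le\pi/6$. From $(\nabla\Phi)'=\nabla v\,\nabla\Phi$ we get $\vartheta'=\frac12(\curl v)^3$.

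At the origin, $\curl v=\varpi/(\lambda\HH)$. By \eqref{E:CAUCHY}, $\varpi^3=2\eps r^{-2}$ and $\HH=D^K=(r^2s)^{-K}$ there. Thus
\[
\vartheta'=\eps\,r^{2K-2}s^K\lambda^{-1},
\]
and $\vartheta\gtrsim\eps I(\tau)\to\infty$. This is a contradiction.

(2) For $K=0$ take $\ell=0$ and $\mathring z=-\eps\zeta(x)x$. By \eqref{E:DUST}, $\nabla\Phi_\tau(0)=(1-\eps I(\tau))\mathrm{Id}$. This vanishes at some $\tau<\tau_*$, which is impossible for the flow of a classical solution.

In the other cases we check the hypotheses of Proposition \ref{P:PULSE}. Cauchy stability and Remark \ref{R:DOD} then carry its data back to $\tau=1$.
\begin{itemize}
\item If $K=1/3$, then $\lambda=1$ and $\tau_*=\infty$.
\item If $0<K<1/3$, then $\lambda\ge1$ forces $\tau_*=\infty$. In \eqref{E:MU} we have $\mu\le1$, since otherwise $\lambda\gtrsim\tau$. Also $\int_1^T\lambda^{-1/2}\ge(T-1)\lambda(T)^{-1/2}$.
\item If $K>1/3$, then $a$ is eventually concave, so $\tau_*=\infty$. Also $\mu<\infty$ and $\lambda\le1$.
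\end{itemize}

(3) Consider first an arbitrary $\lambda$ as in Section \ref{S:LARGE}, and the data $\ell=0$, $z=-\eta\zeta(x)x$. For a small $\eta=\eta(K)$, Proposition \ref{P:LARGE} shows that the solution exists while $I(\tau)\le1$, with $\cN\le C\eta$. The origin is at rest, and $\HH\le2$ there. By \eqref{E:LARGE2},
\[
\lambda\dv z(\tau,0)\le-3\eta+C\eta I(\tau)\le-2\eta
\]
as long as $I(\tau)\le\kappa$, for a small $\kappa=\kappa(K)$. So $\ell'=-\dv z/\HH\ge\eta/\lambda$ at the origin. When $I(\tau)=\kappa$, we have $L(\tau,0)=(1+K)\ell\ge\delta:=\eta\kappa$.

Return to the given scale factor. The ratio $I(T)/T^{5/2}$ is unbounded on $[1,\tau_*)$. This is clear if $\tau_*<\infty$. Otherwise $\tau|b|\to\infty$, so $1/\lambda$ grows faster than any power of $\tau$. Choose $T$ with this ratio large, and put $\Lambda=I(T)/\kappa\ge4T$.

The scaling $(\tau-1,x)\mapsto(\tau-1,x)/\Lambda$ preserves the form of \eqref{E:SYSTEM} and divides $I$ by $\Lambda$. Hence the data $\ell=0$, $z=-\eta\zeta(x/\Lambda)x/\Lambda$ give $L\ge\delta$ at $(T,0)$. On $|x|\le4T$ they agree with the data $\ell=0$, $z=-\eta\zeta(x/4T)x/\Lambda$. These have $H^N$ norm at most $C_NT^{5/2}/I(T)$. By Remark \ref{R:DOD}, their solution either breaks down or has the same value at $(T,0)$.
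\end{proof}

\begin{proposition}[\textbf{Assumption A2 Cannot Be Deleted}]\label{P:COUNTEREXAMPLE}
Let $0<K<1/3$. There is a smooth scale factor satisfying \textbf{A1} and \eqref{E:CRITERION} for which arbitrarily small data break down.
\end{proposition}

\begin{proof}
We construct $\lambda(\tau)$, which determines $a=\lambda^{1/(1-3K)}$ and $dt=a\,d\tau$. Start with $\tau_1=\lambda_1=1$. Suppose that $\lambda$ is defined on $[1,\tau_n]$, with $\lambda(\tau_n)=\lambda_n$.

By Proposition \ref{P:PULSE}, there are data $W_n=(\ell_n,0)$ that break down within some time $T_n\ge1$ for the autonomous system with $b=0$. We choose $W_n$ so small that any state at $\tau_n$ of $H^{n+3}$ norm at most $2\|W_n\|_{H^{n+3}}$ comes from data at $\tau=1$ of $H^{n+3}$ norm at most $1/n$.

Let $\lambda_{n+1}=2\lambda_n+2^nT_n$ and $0<\delta_n\le2^{-n}$. Let $\lambda$ rise smoothly from $\lambda_n$ to $\lambda_{n+1}$ on $[\tau_n,\tau_n+\delta_n]$, being constant near both ends. Keep it constant until $\tau_{n+1}=\tau_n+\delta_n+T_n$.

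Prescribe $W=W_n$ at $\tau_n+\delta_n$. This solution breaks down by time $\tau_{n+1}$. Now solve backward to $\tau_n$, under the bootstrap assumption $\|W\|_{H^{n+3}}\le2\|W_n\|_{H^{n+3}}$. The order $n+4$ energy obeys the usual inequality $|E'|\le C_n(1+b)E$, and $\int b=\ln(\lambda_{n+1}/\lambda_n)$ does not depend on $\delta_n$. By \eqref{E:SYSTEM}, $\ell'$ and $(\lambda z)'$ are therefore bounded in $H^{n+3}$ independently of $\delta_n$. Since $z=0$ at the final time, $\|W-W_n\|_{H^{n+3}}=O(\delta_n)$. The bootstrap closes for small $\delta_n$.

So this solution comes from smooth compactly supported data of $H^{n+3}$ norm at most $1/n$. Finally, $\tau_n\to\infty$, $\lambda_n\to\infty$, and $I(\infty)\le\sum_n(\delta_n+2^{-n})<\infty$.
\end{proof}

\appendix
\section{Product and Strichartz Inequalities}

The estimates below are of a standard kind. We give proofs because their dependence on $q$ matters.

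\begin{proposition}\label{P:PRODUCT}
Let $0<K<1$, $W\in H^N$ and $\|W\|_\infty\le1$. Let $\fa$ and $\fN$ be as in \eqref{E:LINEARIZED}, and put
\[
\omega_{j,r}=\sum_{i\ge j-4}2^{i-j}\big(\|W_i\|_r+\|\fa_i\|_r\big).
\]
For fixed $r\in[2,3]$ and $\sigma\in\{2,\infty\}$, uniformly in $3/2\le s\le N$ and $6\le q\le\infty$,
\begin{gather}
\big\|(2^{js}\omega_{j,r})_j\big\|_{l^\sigma}\lesssim\big\|(2^{js}\|W_j\|_r)_j\big\|_{l^\sigma},\label{E:ENVELOPE}\\
\|\fN_j\|_2\lesssim2^j\|W\|_q\,\omega_{j,p},\qquad\big\|[P_j,\fa^k]\partial_kW\big\|_{p/(p-1)}\lesssim\|\nabla W\|_q\,\omega_{j,2}.\label{E:PRODUCT}
\end{gather}
\end{proposition}

\begin{proof}
For smooth $F$ with $F(0)=0$ and $s>0$, one has $\|F(W)\|_{B^s_{r,\sigma}}\le C(\|W\|_\infty)\|W\|_{B^s_{r,\sigma}}$, locally uniformly in $s$ \cite[Theorem 2.87]{BCD}. Applying this to $W(2^nx)$ and letting $n\to\infty$ gives the homogeneous version. Since $s\ge3/2$, Young's inequality for sequences gives \eqref{E:ENVELOPE}.

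Split $\fa=\fa_{<j-4}+\sum_{i\ge j-4}\fa_i$, and note that $|\fa|\lesssim|W|$ and $|\nabla\fa|\lesssim|\nabla W|$. In both expressions in \eqref{E:PRODUCT}, the first part interacts only with the $W_i$ that have $|i-j|\le3$. Its contribution is bounded by H\"older's inequality and by
\[
\|[P_j,f_1]f_2\|_{p/(p-1)}\lesssim2^{-j}\|\nabla f_1\|_q\|f_2\|_2 .
\]
This last estimate, for two functions $f_1,f_2$, follows from the mean value formula applied under the kernel of $P_j$.

For $i\ge j-4$, only $W_{\le i+7}$ contributes to $P_j(\fa_i^k\partial_kW)$. Its $L^2$ norm is thus $\lesssim2^i\|\fa_i\|_p\|W\|_q$. Each of the two terms of $[P_j,\fa_i^k]\partial_kW$ has norm $\lesssim\|\fa_i\|_2\|\nabla W\|_q$. Summing over $i$ proves \eqref{E:PRODUCT}.
\end{proof}

\begin{proposition}\label{P:STRICHARTZ}
On a time interval $[\tau_1,\tau_2]$, with $j_+=\max(j,0)$, let
\[
[f]_j=\sup_{2\le q<\infty}q^{-1/2}2^{-2j/p}\|f\|_{L^pL^q}+(1+j_+)^{-1/2}2^{-j}\sup_y\|f\|_{L^2L^\infty(B_y)} .
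\]
Suppose that $f$ has the Fourier support of $P_j$ and that $f'+\gamma(\tau)f-ic_s|\nabla|f=F$ with $\gamma\ge0$. Then
\[
[f]_j\le C(c_s)\big(\|f(\tau_1)\|_2+\|F\|_{L^1L^2}\big).
\]
\end{proposition}

\begin{proof}
The scalar damping factor in Duhamel's formula is at most $1$. By Minkowski's inequality we may therefore assume $\gamma=0$ and $F=0$. We use the $TT^*$ argument. The frequency-localized kernel $k$ of $e^{ic_s\tau|\nabla|}$ satisfies
\[
|k(\tau,x)|\lesssim2^{3j}(1+2^j|\tau|)^{-1},\qquad|k(\tau,x)|\lesssim2^{3j}(1+2^j|\tau|)^{-2}\quad\text{if }|x|\le c_s|\tau|/2,
\]
by stationary and non-stationary phase.

Interpolating the first bound with the $L^2$ estimate, the $L^{q/(q-1)}\to L^q$ norm is $\lesssim2^{4j/p}|\tau|^{-2/p}$. For $2<q<\infty$, convolution with $|\tau|^{-2/p}$ maps $L^{p/(p-1)}(\R)$ to $L^p(\R)$ with norm at most $C(1-2/p)^{-1}=Cq/2$. This is the Hardy--Littlewood--Sobolev inequality with the constant given in \cite[Theorem 4.3]{LL}. Taking a square root bounds the first term of $[f]_j$. The case $q=2$ is conservation of the $L^2$ norm.

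For the second term, the norm of $TT^*$ from $L^2L^1(B_y)$ to $L^2L^\infty(B_y)$ is at most
\[
\int_\R\sup_{|x|\le2}|k(\tau,x)|\,d\tau\lesssim(1+j_+)2^{2j}.
\]
Here we used the first kernel bound for $|\tau|\le4/c_s$ and the second one elsewhere.
\end{proof}

\begin{thebibliography}{FOOW25}

\bibitem[ACY21]{ACY} X. An, H. Chen, and S. Yin, \emph{Low regularity ill-posedness and shock formation for 3D ideal compressible MHD}, arXiv:2110.10647.

\bibitem[BC94]{BC94} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. \textbf{127} (1994), 159--181.

\bibitem[BC99]{BC99} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. \textbf{121} (1999), 1337--1377.

\bibitem[BCD11]{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

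\bibitem[BRR94]{BRR} U. Brauer, A. Rendall, and O. Reula, \emph{The cosmic no-hair theorem and the non-linear stability of homogeneous Newtonian cosmological models}, Classical Quantum Gravity \textbf{11} (1994), 2283--2296.

\bibitem[Chr07]{C07} D. Christodoulou, \emph{The formation of shocks in 3-dimensional fluids}, European Mathematical Society, 2007.

\bibitem[FOOW23]{FOOW1} D. Fajman, M. Ofner, T. A. Oliynyk, and Z. Wyatt, \emph{The stability of relativistic fluids in linearly expanding cosmologies}, arXiv:2301.11191.

\bibitem[FOOW25]{FOOW2} D. Fajman, M. Ofner, T. A. Oliynyk, and Z. Wyatt, \emph{Stability of fluids in spacetimes with decelerated expansion}, arXiv:2501.12798.

\bibitem[FOW20]{FOW} D. Fajman, T. A. Oliynyk, and Z. Wyatt, \emph{Stabilizing relativistic fluids on spacetimes with non-accelerated expansion}, arXiv:2002.02119.

\bibitem[HWY15]{HWY} F. Hou, I. Witt, and H. Yin, \emph{On the global existence and blowup of smooth solutions of 3-D compressible Euler equations with time-depending damping}, arXiv:1510.04613.

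\bibitem[Kat75]{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem[Lin98]{L98} H. Lindblad, \emph{Counterexamples to local existence for quasilinear wave equations}, Math. Res. Lett. \textbf{5} (1998), 605--622.

\bibitem[LL01]{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem[Maj84]{Majda} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

\bibitem[MO22]{MO} E. Marshall and T. A. Oliynyk, \emph{On the stability of relativistic perfect fluids with linear equations of state $p=K\rho$ where $1/3<K<1$}, arXiv:2209.06982.

\bibitem[MS98]{MS} S. J. Montgomery-Smith, \emph{Time decay for the bounded mean oscillation of solutions of the Schr\"odinger and wave equations}, Duke Math. J. \textbf{91} (1998), 393--408.

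\bibitem[Oli20]{O21} T. A. Oliynyk, \emph{Future global stability for relativistic perfect fluids with linear equations of state $p=K\rho$ where $1/3<K<1/2$}, arXiv:2002.12526.

\bibitem[Oli23]{O24} T. A. Oliynyk, \emph{On the fractional density gradient blow-up conjecture of Rendall}, arXiv:2310.19184.

\bibitem[OO26]{OO} M. Ofner and T. A. Oliynyk, \emph{Sharp lifespan results for plane-symmetric fluids on decelerated spacetimes}, arXiv:2609.38118.

\bibitem[Ren04]{R04} A. D. Rendall, \emph{Asymptotics of solutions of the Einstein equations with positive cosmological constant}, Ann. Henri Poincar\'e \textbf{5} (2004), 1041--1064.

\bibitem[RS09]{RS} I. Rodnianski and J. Speck, \emph{The stability of the irrotational Euler--Einstein system with a positive cosmological constant}, arXiv:0911.5501.

\bibitem[SK85]{SK} Y. Shizuta and S. Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. \textbf{14} (1985), 249--275.

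\bibitem[Spe11]{S12} J. Speck, \emph{The nonlinear future-stability of the FLRW family of solutions to the Euler--Einstein system with a positive cosmological constant}, arXiv:1102.1501.

\bibitem[Spe13]{S13} J. Speck, \emph{The stabilizing effect of spacetime expansion on relativistic fluids with sharp results for the radiation equation of state}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 535--579; arXiv:1201.1963.

\end{thebibliography}

\end{document}
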